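# A short proof of the characterization of lowness for Schnorr randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kjos-Hanssen, Nies and Stephan showed that Low(MR, SR) is the class of c.e. traceable sets, and that Low(CR, SR) = Low(SR) is the class of computably traceable sets. We give a short, self-contained proof of both statements. A telescoping sum extracts a trace directly from a martingale. If the martingale is computable, membership in the trace is decidable, and a brief diagonal argument then gives computable traceability. One construction thus handles both statements, without the Lebesgue density theorem, independence estimates, or the Bedregal–Nies construction.

## 1. Introduction

Let MR, CR and SR be the classes of Martin-Löf random, computably random and Schnorr random reals. An oracle $A$ is in $\mathrm{Low}(\mathcal C,\mathrm{SR})$ if $\mathcal C\subseteq \mathrm{SR}^A$, and Low(SR) means Low(SR, SR).

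A *trace* for $f:\omega\to\omega$ is a sequence of finite sets $T_n\subseteq\omega$ with $f(n)\in T_n$ for all $n$. It has *bound* $p$ if $|T_n|\le p(n)$ for all $n$. We call the trace

- *c.e.* if the relation "$m\in T_n$" is computably enumerable;
- *decidable* if that relation is computable;
- *computable* if a complete list of $T_n$ (a canonical index) can be computed from $n$.

An oracle $A$ is *c.e. traceable* if there is a computable $p$ such that every total $f\le_T A$ has a c.e. trace with bound $p$. *Computably traceable* is defined in the same way, with computable traces.

**Theorem** (Kjos-Hanssen, Nies and Stephan [KNS, Theorem 3.1]).

**(I)** *$A\in\mathrm{Low}(\mathrm{MR},\mathrm{SR})$ iff $A$ is c.e. traceable.*

**(II)** *$A\in\mathrm{Low}(\mathrm{CR},\mathrm{SR})$ iff $A\in\mathrm{Low}(\mathrm{SR})$ iff $A$ is computably traceable.*

### Previous proofs

Terwijn and Zambella [TZ] proved that $A$ is computably traceable iff it is *low for Schnorr tests*. This means that for every Schnorr test $(U_j)$ relative to $A$ there is an unrelativized Schnorr test $(W_j)$ with $\bigcap_jU_j\subseteq\bigcap_jW_j$. The proof in [KNS] quotes this result and obtains the hard direction of (II) in three steps.

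1. It proves (I), using the Lebesgue density theorem and an estimate for independent events.
2. It proves the theorem of Bedregal and Nies [BN] that every $A\in\mathrm{Low}(\mathrm{CR},\mathrm{SR})$ is hyperimmune-free. This takes a second construction, with a tree of guesses about which partial martingales are total and an $A$-computable martingale that bets on all the guesses.
3. It observes that hyperimmune-free c.e. traceable sets are computably traceable.

Textbook accounts are in [N, Section 8.3] and [DH, Chapter 12]. Every proof of the Low(CR, SR) characterization that I know follows this route. So does the recent analogue for Kolmogorov–Loveland randomness [K].

The main simplification I know is due to Bienvenu and Miller [BM]. They characterize lowness classes by open covers, using a general finite-extension lemma whose three closure hypotheses are checked for each randomness notion. This explains simply why lowness for randomness agrees with lowness for tests. Their arguments do not use traceability, so passing from covers to traces remains a further step.

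### What is new

The theorem is known, and the contribution is its proof. Two points are new, to my knowledge.

- The trace is read off from finitely many values of a martingale at a time, and its size is bounded by a telescoping sum (Lemma 1). A left-c.e. martingale gives a c.e. trace, and a computable martingale gives a *decidable* trace.
- Decidable traces suffice for (II), because an oracle all of whose functions have decidable traces is hyperimmune-free (Lemma 3).

The construction in step 2 therefore disappears, and step 1 becomes elementary. Both directions of the theorem are proved below. The only result on randomness that we quote is Schnorr's inclusion $\mathrm{CR}\subseteq\mathrm{SR}$ [S].

Several ingredients are borrowed. Coding a function by small independent events, and the method of Lemma 4, go back to Bartoszyński [B], Raisonnier [R] and [TZ]. Lemma 2 uses the standard method of adding small martingales during a finite-extension construction, as in [BN] and [BM]. The diagonalization in Lemma 3 is the familiar one by which a hyperimmune degree computes a function that agrees somewhere with each computable function; see [BBNN] for that fact.

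## 2. Conventions

We write $\lambda$ for the empty string, $[\sigma]$ for the set of reals extending $\sigma$, and $\mu$ for the fair-coin measure. We fix a computable pairing bijection $\langle\cdot,\cdot\rangle$. Clopen sets are coded by finite sets of strings, and these by natural numbers.

A *martingale* is a function $d:2^{<\omega}\to[0,\infty)$ with $d(\sigma0)+d(\sigma1)=2d(\sigma)$. Thus $d(\sigma)$ is the average of $d$ over the extensions of $\sigma$ of any given length, and $d(\sigma)\le2^{|\sigma|}d(\lambda)$. As in [KNS], a *computable* martingale is rational-valued and exactly computable. A martingale is *left-c.e.* if the relation "$d(\sigma)>q$", for rational $q$, is c.e. Both classes are closed under addition. A real is *computably random* if every computable martingale is bounded on its prefixes.

A *Martin-Löf test* is a uniformly c.e. sequence of open sets $U_j$ with $\mu U_j\le2^{-j}$. It is a *Schnorr test* if the reals $\mu U_j$ are uniformly computable. The test *covers* the reals in $\bigcap_jU_j$. A real is Martin-Löf random, or Schnorr random, if no test of the corresponding kind covers it.

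**Tail tests.** Suppose the $V_n$ are uniformly c.e. open sets with $\mu V_n\le2^{-n}$. Then $W_j=\bigcup_{n>j}V_n$ is a Martin-Löf test covering every real that lies in infinitely many $V_n$. If $(V_n)$ is a computable sequence of clopen sets, then $(W_j)$ is a Schnorr test, because $\mu\bigcup_{j<n\le s}V_n$ is within $2^{-s}$ of $\mu W_j$. This relativizes to any oracle.

## 3. From lowness to traces

Define $\ell_0=0$ and $\ell_{k+1}=\ell_k+n$ when $k=\langle n,m\rangle$. This cuts $\omega$ into consecutive *blocks* $[\ell_k,\ell_{k+1})$, and block $\langle n,m\rangle$ has length $n$. Given $f:\omega\to\omega$, let

$$B^f_n=\{X\in2^\omega: X\text{ is zero throughout block }\langle n,f(n)\rangle\}.$$

These clopen sets have measure $2^{-n}$ and are computable from $f$.

Lemmas 1 and 2 each have two versions, with the same proof. For the second version, read the words in square brackets.

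**Lemma 1.** *Suppose $f$ has no decidable [c.e.] trace with bound $2^n$. Let $d$ be a computable [left-c.e.] martingale and let $d(\sigma)<1$. Then for infinitely many $n$ there is a proper extension $\sigma'$ of $\sigma$ with $d(\sigma')<1$ and $[\sigma']\subseteq B^f_n$.*

*Proof.* Fix a rational $q$ with $d(\sigma)<q<1$, and put $\delta=q-d(\sigma)$. For each $k$ with $\ell_k\ge|\sigma|$, let $S_k$ be the finite set of extensions of $\sigma$ of length $\ell_k$, and let

$$a_k=\min\{d(\tau):\tau\in S_k\}.$$

By averaging, $d(\sigma)\ge a_k\ge a_{k+1}\ge0$.

Only finitely many $k$ have $\ell_k<|\sigma|$. So we can fix $n_0\ge1$ such that $S_{\langle n,m\rangle}$ is defined for all $n\ge n_0$ and all $m$. For $n\ge n_0$ let

$$T_n=\{m:\ d(\tau0^n)>q\text{ for every }\tau\in S_{\langle n,m\rangle}\}.$$

The relation "$m\in T_n$" is decidable [c.e.], since the quantifier ranges over an explicit finite set.

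Let $m\in T_n$ and $k=\langle n,m\rangle$, and choose $\tau\in S_k$ with $d(\tau)=a_k$. Then $a_k$ is the average of the $2^n$ numbers $d(\tau\rho)$ with $|\rho|=n$. Each of them is at least $a_{k+1}$, and one of them is $d(\tau0^n)>q\ge a_{k+1}+\delta$. Hence

$$a_k-a_{k+1}\ge\delta\,2^{-n}.$$

Distinct pairs $(n,m)$ give distinct $k$, so

$$\delta\sum_{n\ge n_0}2^{-n}|T_n|\ \le\ \sum_{k:\ \ell_k\ge|\sigma|}(a_k-a_{k+1})\ \le\ d(\sigma).$$

The series on the left converges, so $|T_n|\le2^n$ for all large $n$.

If $f(n)\in T_n$ for all large $n$, then setting $T_n=\{f(n)\}$ for finitely many $n$ would give a trace of the excluded kind. So $f(n)\notin T_n$ for infinitely many $n\ge n_0$. For each such $n$ there is $\tau\in S_{\langle n,f(n)\rangle}$ with $d(\tau0^n)\le q<1$. Take $\sigma'=\tau0^n$. ∎

**Lemma 2.** *If every computably random [Martin-Löf random] real is in $\mathrm{SR}^A$, then every $f\le_TA$ has a decidable [c.e.] trace with bound $2^n$.*

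*Proof.* The reals that are not computably random [Martin-Löf random] form a countable union of sets $N_0,N_1,\dots$, each with the following property.

> $(*)$ There are computable [left-c.e.] martingales $h$, with $h(\lambda)$ arbitrarily small, such that for each $X\in N_i$ we have $h\ge1$ on all sufficiently long prefixes of $X$.

In the first version, $N_i$ is the set of reals along which a computable martingale $M$ is unbounded. For large $j$, let $h$ follow $2^{-j}M$ until its value is first at least $1$, and stay constant from then on. In the second version, $N_i=\bigcap_jU_j$ for a Martin-Löf test $(U_j)$. For large $j$, let $h(\tau)=2^{|\tau|}\mu(U_j\cap[\tau])$.

Suppose $f\le_TA$ has no trace of the stated kind. We choose strings $\sigma_0\prec\sigma_1\prec\cdots$ and computable [left-c.e.] martingales $d_0\le d_1\le\cdots$ with $d_i(\sigma_i)<1$. Neither the list $(N_i)$ nor these choices need be effective.

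Start with $\sigma_0=\lambda$ and $d_0=0$. Given $\sigma_i$ and $d_i$, choose $h_i$ as in $(*)$ for $N_i$, with

$$h_i(\lambda)<2^{-|\sigma_i|}\bigl(1-d_i(\sigma_i)\bigr).$$

Put $d_{i+1}=d_i+h_i$, so that $d_{i+1}(\sigma_i)<1$. By Lemma 1 there are $n>i$ and $\sigma_{i+1}\succ\sigma_i$ with $d_{i+1}(\sigma_{i+1})<1$ and $[\sigma_{i+1}]\subseteq B^f_n$.

Let $X=\bigcup_i\sigma_i$. For all $j>i$ we have $h_i(\sigma_j)\le d_j(\sigma_j)<1$, so $X\notin N_i$. Thus $X$ is computably random [Martin-Löf random]. But $X$ lies in infinitely many $B^f_n$, and their tail test is a Schnorr test relative to $A$. So $X\notin\mathrm{SR}^A$, a contradiction. ∎

**Lemma 3.** *If every $f\le_TA$ has a decidable trace with bound $2^n$, then $A$ is computably traceable.*

*Proof.* Let $(\varphi_e)$ be the usual list of partial computable functions. Given $g\le_TA$, define $f\le_TA$ by

$$f(\langle e,x\rangle)=\begin{cases}\varphi_e(\langle e,x\rangle)&\text{if this computation halts within }g(x)\text{ steps},\\0&\text{otherwise.}\end{cases}$$

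Let $(T_n)$ be a decidable trace for $f$. The function $n\mapsto\min(\omega\setminus T_n)$ is total and computable, say equal to $\varphi_e$, and it differs from $f$ everywhere. So for every $x$, the running time $t(x)$ of $\varphi_e(\langle e,x\rangle)$ exceeds $g(x)$. The function $t$ is computable.

Now let $(G_x)$ be a decidable trace for $g$ with bound $2^x$. The sets $G_x\cap[0,t(x)]$ form a computable trace for $g$ with the same bound. ∎

## 4. From traces to lowness

**Lemma 4.** *Let $(U_j)$ be a Schnorr test relative to $A$. If $A$ is c.e. traceable, then some Martin-Löf test covers $\bigcap_jU_j$. If $A$ is computably traceable, then some Schnorr test covers $\bigcap_jU_j$.*

*Proof.* Let $p\ge1$ be a computable bound witnessing traceability, and put $\varepsilon_n=2^{-n}/p(n)$.

Let $E_{\langle j,s\rangle}$ be the clopen set of reals that first enter $U_j$ at stage $s$ of its enumeration. The sequence $(E_i)$ is $A$-computable, and each real in $\bigcap_jU_j$ lies in $E_i$ for infinitely many $i$. The sum $\sum_i\mu E_i=\sum_j\mu U_j$ is an $A$-computable real, because the reals $\mu U_j\le2^{-j}$ are uniformly $A$-computable. So $A$ computes numbers $i_0<i_1<\cdots$ with $\sum_{i\ge i_n}\mu E_i<\varepsilon_n$. Put

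$$C_n=\bigcup_{i_n\le i<i_{n+1}}E_i.$$

Then $(C_n)$ is an $A$-computable sequence of clopen sets with $\mu C_n\le\varepsilon_n$, and each real in $\bigcap_jU_j$ lies in infinitely many $C_n$.

Take a c.e. trace $(T_n)$ with bound $p$ for the function sending $n$ to the code of $C_n$. Let $V_n$ be the union of those clopen sets that have a code in $T_n$ and measure at most $\varepsilon_n$. The $V_n$ are uniformly c.e. open sets, with

$$C_n\subseteq V_n\qquad\text{and}\qquad\mu V_n\le p(n)\varepsilon_n=2^{-n}.$$

Their tail test is a Martin-Löf test covering $\bigcap_jU_j$. If $A$ is computably traceable, take the trace to be computable. Then $(V_n)$ is a computable sequence of clopen sets, so the tail test is a Schnorr test. ∎

## 5. Proof of the theorem

**(I)** If $A$ is c.e. traceable, then $\mathrm{MR}\subseteq\mathrm{SR}^A$ by Lemma 4. The converse is the second version of Lemma 2.

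**(II)** If $A$ is computably traceable, then it is low for Schnorr tests by Lemma 4, and so $\mathrm{SR}\subseteq\mathrm{SR}^A$. If $\mathrm{SR}\subseteq\mathrm{SR}^A$, then $\mathrm{CR}\subseteq\mathrm{SR}^A$, since $\mathrm{CR}\subseteq\mathrm{SR}$. If $\mathrm{CR}\subseteq\mathrm{SR}^A$, then $A$ is computably traceable by the first version of Lemma 2 together with Lemma 3. ∎

## 6. Two by-products

The cycle of implications in (II) passes through lowness for Schnorr tests. It therefore reproves the Terwijn–Zambella theorem. It also gives the answer of [KNS] to the question of Ambos-Spies and Kučera: an oracle is low for Schnorr randomness iff it is low for Schnorr tests.

In the second version of Lemma 2, property $(*)$ needs only $\mu U_j\to0$, with no rate of convergence. Uniformly c.e. sequences of open sets with this weaker condition define the class $\mathrm{W2R}\subseteq\mathrm{MR}$ of weakly 2-random reals. The same proof therefore shows that $\mathrm{W2R}\subseteq\mathrm{SR}^A$ implies that $A$ is c.e. traceable. With (I), this recovers the theorem of Bienvenu and Miller [BM] that $\mathrm{Low}(\mathrm{W2R},\mathrm{SR})=\mathrm{Low}(\mathrm{MR},\mathrm{SR})$.
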